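# A short proof of local well-posedness for the Navier–Stokes equations with the Neumann boundary condition in an infinite cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Abe proved that the Navier–Stokes equations in an infinite circular cylinder, with the Neumann boundary condition, have a unique local smooth solution for every solenoidal datum in $L^p$, $3\le p<\infty$. We give a short proof of the full theorem. Its only elliptic input is $L^2$ regularity for the scalar Dirichlet and Neumann problems. It uses no $L^p$ resolvent estimate, Helmholtz decomposition, Fourier multiplier theorem, $H^\infty$-calculus or maximal regularity.

## 1. Introduction

Let $D\subset\mathbb R^2$ be the unit disc and $\Pi=D\times\mathbb R$, with points $x=(y,z)$ and outer normal $n$. We consider

$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=0,\quad \operatorname{div}u=0\quad\text{in }\Pi\times(0,T],\qquad u(0)=u_0,\tag{NS}$$

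$$u\cdot n=0,\qquad \operatorname{curl}u\times n=0\qquad\text{on }\partial\Pi.\tag{N}$$

Let $L^p_\sigma$ be the $L^p$-closure of the space $C^\infty_{c,\sigma}$ of smooth solenoidal fields with compact support in $\Pi$.

**Theorem** (Abe [1, Theorem 1.1]). *Let $3\le p<\infty$ and $u_0\in L^p_\sigma$. There are $T>0$ and a solution of* (NS), (N) *with*
$$u\in C([0,T];L^p)\cap C^\infty(\overline\Pi\times(0,T]),\qquad \pi\in C^\infty(\overline\Pi\times(0,T]).$$
*The velocity $u$ is unique in this class.*

### Previous work

Miyakawa [12] developed the $L^p$ semigroup approach to this problem in smooth bounded domains. Mitrea and Monniaux [11] treated bounded Lipschitz domains. Abe's proof for the cylinder extends Miyakawa's approach. It relies on:

- $L^p$ resolvent and higher regularity estimates for the vector Laplacian [2], and an operator-valued multiplier theorem;
- a bounded $H^\infty$-calculus [6], used to control the domain of a square root;
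- boundedness of the Helmholtz projection on all the spaces $W^{k,p}(\Pi)$ [13];
- Hölder maximal regularity, followed by a double induction on space and time derivatives.

Hobus and Saal [7] later constructed local mild solutions on a large class of uniform $C^{2,1}$ domains. They also use $L^p$ resolvent estimates, together with a generalized Helmholtz decomposition. I know of no earlier proof of the Theorem that avoids this linear $L^p$ theory.

### What is new

The contribution is the proof, which needs none of the four items above. It rests on three observations.

1. **$L^2$ gradient estimates on the disc suffice.** The heat flow $S(t)$ in $\Pi$ is the product of a heat flow on $D$ and a Gaussian in $z$. Since $D$ is two-dimensional, taking one derivative and passing from $L^2(D)$ to $L^p(D)$ costs $t^{-1+1/p}$. This is integrable for every finite $p$.
2. **The projection can be replaced by an integral.** Only its composition with the heat flow is needed, and for that we use the absolutely convergent integral $\int_t^\infty\operatorname{curl}\operatorname{curl}S(s)\,ds$.
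3. **One fixed point in complex time gives all time derivatives.** Smoothness then follows from a single $L^2$ elliptic induction.

The uniqueness result behind Abe's theorem [1, Theorem 5.2] concerns solutions of the integral equation with additional weighted bounds. Here uniqueness is proved in the whole class stated, including $p=3$, with no condition on $\nabla u$ or $\pi$ at infinity. We do not reprove the auxiliary linear theorems of [1], since the Theorem does not need them.

Several ideas are borrowed. The weighted iteration is Kato's [8], and analyticity in time goes back to Masuda [9]. Spaces $L^q(\mathbb R;L^2)$ were used in cylinders by Farwig and Ri [4]. The integral in observation 2 is modelled on the classical formula for the Oseen tensor in $\mathbb R^3$. Uniqueness in $C([0,T];L^3(\mathbb R^3))$ is due to Furioli, Lemarié-Rieusset and Terraneo [5], and our final step adapts Meyer's weak-$L^3$ proof of it [10].

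### Notation and quoted facts

Fields may be complex-valued, and $\langle f,g\rangle=\int_\Pi f\cdot g$ is bilinear. We write $v_h=(v_1,v_2,0)$ and $\operatorname{curl}^2=\operatorname{curl}\operatorname{curl}=-\Delta+\nabla\operatorname{div}$. Put
$$X_{a,r}=L^a(\mathbb R_z;L^r(D)),$$
with norm $\|\cdot\|_{a,r}$, and let $\|\cdot\|_p=\|\cdot\|_{p,p}$. The space $H^k_{\rm loc}$ consists of the functions that lie in $H^k(\Pi_\ell)$ for every $\Pi_\ell=D\times(-\ell,\ell)$. A field is *tangential* if $v\cdot n=0$ on the boundary. A *test field* is a tangential field in $C_c^\infty(\overline\Pi)$.

Besides basic functional analysis (the spectral theorem, Sobolev embeddings, Riesz–Thorin), we use two textbook facts.

**(F1) Scalar $L^2$ regularity** ([3, §6.3], [14, Chapter 5]). Let $\phi\in H^1_{\rm loc}$ be a weak solution of $-\Delta\phi=g\in H^k_{\rm loc}$ with the homogeneous Dirichlet or Neumann condition. Then $\phi\in H^{k+2}_{\rm loc}$, the boundary condition holds in the trace sense, and
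$$\|\phi\|_{H^{k+2}(\Pi_\ell)}\le C\big(\|g\|_{H^k(\Pi_{\ell'})}+\|\phi\|_{H^1(\Pi_{\ell'})}\big),\qquad \ell<\ell'.$$
The corresponding interior estimate needs no boundary condition.

**(F2) The Gagliardo–Nirenberg inequality on the disc.** For $2\le q\le\infty$ and $j\ge k+2$,
$$\|\nabla^kv\|_{L^q(D)}\le C\|v\|_{L^2(D)}^{1-\kappa}\|v\|_{H^j(D)}^{\kappa},\qquad \kappa=(k+1-2/q)/j .$$

## 2. The boundary condition

In cylindrical coordinates $(\rho,\theta,z)$, the field $\omega=\operatorname{curl}v$ has $\omega_\theta=\partial_zv_\rho-\partial_\rho v_3$ and $\rho\,\omega_3=\partial_\rho(\rho v_\theta)-\partial_\theta v_\rho$. So (N) is equivalent to

$$v_\rho=0,\qquad \partial_\rho(\rho v_\theta)=0,\qquad \partial_\rho v_3=0\qquad\text{at }\rho=1.\tag{1}$$

We record three consequences.

**(N1)** Condition (N) is a condition on each slice $v(\cdot,z)$ separately. It is preserved by $\partial_z$ and by multiplication by functions of $z$.

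**(N2)** If $v\in H^2_{\rm loc}$ satisfies (N) and $\psi$ is a test field, then $\partial_nv\cdot\psi=-v_h\cdot\psi_h$ on $\partial\Pi$. Hence
$$\langle-\Delta v,\psi\rangle=Q(v,\psi):=\int_\Pi\nabla v:\nabla\psi+\int_{\partial\Pi}v_h\cdot\psi_h .$$

**(N3)** If a smooth $v$ satisfies (N), then $\operatorname{curl}^2v$ is solenoidal and tangential, because its normal component is $\partial_\theta\omega_3-\partial_z\omega_\theta=0$. If $\Delta v$ also satisfies (N), then so does $\operatorname{curl}^2v$, because its curl is $-\operatorname{curl}\Delta v$.

The converse of (N2) reduces to scalar problems.

**Lemma 1.** *Let $v\in H^1_{\rm loc}$ be tangential, let $f\in H^k_{\rm loc}$, and suppose $Q(v,\psi)=\langle f,\psi\rangle$ for all test fields $\psi$. Then $v\in H^{k+2}_{\rm loc}$, $-\Delta v=f$, $v$ satisfies* (N)*, and*
$$\|v\|_{H^{k+2}(\Pi_\ell)}\le C\big(\|f\|_{H^k(\Pi_{\ell+1})}+\|v\|_{H^1(\Pi_{\ell+1})}\big).$$

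*Proof.* Let $\xi$ be one of the fields $(y_1,y_2,0)$, $(-y_2,y_1,0)$, $e_3$. Then $\xi\cdot v$ is $\rho v_\rho$, $\rho v_\theta$ or $v_3$, respectively. In each case $\nabla\xi$ is constant and $\partial_n\xi=\xi_h$ on $\partial\Pi$. One integration by parts therefore gives
$$Q(v,\eta\xi)=\int_\Pi\nabla(\xi\cdot v)\cdot\nabla\eta+2\int_\Pi\eta\,\nabla\xi:\nabla v,\qquad\eta\in C_c^\infty(\overline\Pi).$$
For the last two choices of $\xi$, the field $\eta\xi$ is always a test field. For the first, it is a test field when $\eta\in C_c^\infty(\Pi)$, and $\xi\cdot v$ vanishes on $\partial\Pi$. Thus
$$-\Delta(\xi\cdot v)=\xi\cdot f-2\nabla\xi:\nabla v$$
holds weakly, with the Dirichlet condition in the first case and the Neumann condition in the other two.

Suppose $v\in H^{j+1}_{\rm loc}$ with $0\le j\le k$. By (F1), the three scalars $\xi\cdot v$ lie in $H^{j+2}_{\rm loc}$. They determine $v$ away from the axis, and interior regularity for $-\Delta v=f$ applies near the axis. So $v\in H^{j+2}_{\rm loc}$. Induction on $j$ gives the regularity and the estimate. The three scalar boundary conditions are exactly (1). ∎

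## 3. Linear estimates

Fix $p\in[3,\infty)$ and the sector $\Sigma=\{t\in\mathbb C:|\operatorname{Im}t|<\operatorname{Re}t/p\}$.

### The disc

Let $L$ be the nonnegative self-adjoint operator on $L^2(D;\mathbb C^3)$ associated with the form
$$Q_D(v,\psi)=\int_D\nabla v:\nabla\psi+\int_{\partial D}v_h\cdot\psi_h$$
on tangential fields in $H^1(D;\mathbb C^3)$. It commutes with complex conjugation and has compact resolvent. Its kernel is $\mathbb Ce_3$, so the rest of its spectrum is bounded away from zero. Put
$$Mv=\Big(\frac1{|D|}\int_Dv_3\,dy\Big)e_3,\qquad E(t)=e^{-tL}(I-M).$$
Here $M$ is the orthogonal projection onto the kernel.

Apply Lemma 1 to fields independent of $z$. It shows that every $v$ in the domain of $L$ satisfies (1) and $Lv=-\Delta_yv$. By iteration,

$$\|v\|_{H^{2j}(D)}\le C\big(\|L^jv\|_{L^2(D)}+\|v\|_{L^2(D)}\big).\tag{2}$$

**Lemma 2.** *Let $t\in\Sigma$.*

(a) *For $k\ge0$ and $1<r\le2\le q\le\infty$,*
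$$\|\nabla_y^kE(t)\|_{L^r(D)\to L^q(D)}\le Ce^{-c|t|}\,|t|^{-\frac k2-(\frac1r-\frac1q)}.$$

(b) *For $q\in\{4,p\}$, $\ \|E(t)\|_{L^q(D)\to L^q(D)}\le C$.*

*Proof.* (a) The spectral theorem and (2) give $\|E(t)\|_{L^2\to H^{2j}}\le Ce^{-c|t|}|t|^{-j}$ for all $j\geq 0$. With (F2), this proves the case $r=2$. Since $E(t)$ is its own transpose, duality gives the case $k=0$, $q=2$. The general case follows from $E(t)=E(t/2)E(t/2)$.

(b) We show by the classical energy computation that $e^{-tL}$ is a contraction on $L^q(D)$. Take $v_0\in C_c^\infty(D)$ and $e^{i\vartheta}\in\Sigma$, and put $v(\sigma)=\exp(-\sigma e^{i\vartheta}L)v_0$. By (2), $v$ is smooth on $\overline D\times[0,\infty)$. We have
$$\frac1q\frac d{d\sigma}\int_D|v|^q=-\operatorname{Re}(e^{i\vartheta}J),\qquad J=Q_D(v,|v|^{q-2}\bar v).$$
With $\zeta_j=\bar v\cdot\partial_jv$ and $J_0=\int_D|v|^{q-2}|\nabla v|^2$,
$$J=J_0+(q-2)\int_D|v|^{q-4}\,\zeta\cdot\operatorname{Re}\zeta+\int_{\partial D}|v|^{q-2}|v_h|^2 .$$
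So $\operatorname{Re}J\ge J_0$ and $|\operatorname{Im}J|\le(q-2)J_0$. Since $(q-2)|\tan\vartheta|\le1$, we get $\operatorname{Re}(e^{i\vartheta}J)\ge0$. Density of $C_c^\infty(D)$ completes the proof. ∎

### The cylinder

Let $E(t)$ and $M$ act on each slice, and let $g_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$. For $t\in\Sigma$ define
$$S(t)f=g_t*_zE(t)f,\qquad R(t)=\int_0^\infty S(t+\sigma)\,d\sigma,\qquad \Gamma(t)=\operatorname{curl}^2R(t).$$

**Lemma 3.** *Let $1\le a\le b\le\infty$, $\ 1<r\le2\le q\le\infty$ and $k\ge0$. Put*
$$\beta=\tfrac12\big(\tfrac1a-\tfrac1b\big)+\tfrac1r-\tfrac1q .$$
*Then, for $t\in\Sigma$,*

$$\|\nabla^kS(t)f\|_{b,q}\le Ce^{-c|t|}|t|^{-\beta-k/2}\|f\|_{a,r}.\tag{3}$$

*If $\beta+k/2>0$, then also*

$$\|\nabla^k\Gamma(t)f\|_{b,q}+\sum_{j\le k+2}\|\nabla^jR(t)f\|_{b,q}\le C|t|^{-\beta-k/2}\|f\|_{a,r}.\tag{4}$$

*Proof.* By scaling, $\|\partial_z^jg_t\|_{L^s(\mathbb R)}\le C|t|^{-\frac j2-\frac12(1-\frac1s)}$. Lemma 2(a) and Young's inequality in $z$ give (3). For $j\le k+2$, estimate (3) bounds the norm of $\nabla^jS(t+\sigma)$ by $C(|t|+\sigma)^{-\beta-k/2-1}$. Integrating in $\sigma$ gives (4). ∎

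These operators are holomorphic in $t$ in the corresponding operator norms, because $g_t$ and $E(t)$ are. The fields $S(t)f$ and $R(t)f$ are smooth on $\overline\Pi$, and they satisfy (N) by (N1). By (N3), $\Gamma(t)f$ is solenoidal and tangential. Directly from the definitions, $S(t)$ is its own transpose, $S(t+s)=S(t)S(s)$, and

$$\partial_tS=\Delta S,\qquad \partial_tR=\Delta R=-S,\qquad \Gamma=S+\nabla\operatorname{div}R.\tag{5}$$

Since $g_\varepsilon$ is an approximate identity and $e^{-\varepsilon L}$ is strongly continuous,

$$S(\varepsilon)f\to f-Mf\quad\text{in }X_{a,2}\text{ as }\varepsilon\downarrow0,\qquad f\in X_{a,2},\ a<\infty.\tag{6}$$

Finally, a smooth, solenoidal, tangential field $v\in L^p$ has $Mv=0$. Indeed, its flux $\int_Dv_3\,dy$ is independent of $z$ and belongs to $L^p(\mathbb R)$.

## 4. The fixed point

Put
$$\gamma=\frac1{2p},\qquad\alpha=\frac34+\frac1{4p}<1.$$
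Let $Y$ be the Banach space of solenoidal tangential fields with $\|v\|_{2p,4}+\|\nabla v\|_{\infty,2}<\infty$. For $T\le1$ let $\Sigma_T=\Sigma\cap\{|t|<T\}$. Let $Z_T$ be the Banach space of holomorphic maps $u:\Sigma_T\to Y$ with finite norm
$$\|u\|_{Z_T}=\sup_{t\in\Sigma_T}\Big(|t|^{\gamma}\|u(t)\|_{2p,4}+|t|^{\gamma+\frac12}\|\nabla u(t)\|_{\infty,2}\Big).$$
We solve

$$u=Su_0-B(u,u),\qquad B(u,v)(t)=\int_0^t\Gamma(t-s)(u\cdot\nabla v)(s)\,ds.\tag{7}$$

Integrals from $0$ to $t$ are taken along the segment. The substitution $s=\sigma t$, $0<\sigma<1$, shows that they are holomorphic in $t$ in each norm in which we bound them below.

**Step 1: the linear term.** For $t\in\Sigma_1$ we have $\|E(t)\|_{L^p(D)\to L^4(D)}\le C|t|^{-\gamma/2}$. If $p\ge4$, this follows from Lemma 2(b). If $3\le p<4$, interpolate between the bounds $L^2\to L^4$ and $L^4\to L^4$ of Lemma 2. This gives $C|t|^{-(1/p-1/4)}$, and $1/p-1/4\le\gamma/2$ because $p\ge3$.

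Convolution with $g_t$ from $L^p(\mathbb R)$ to $L^{2p}(\mathbb R)$ costs another $|t|^{-\gamma/2}$. For the gradient use (3) from $X_{p,2}$ to $X_{\infty,2}$, and for the $L^p$ norm use Lemma 2(b). We obtain

$$\|S(t)u_0\|_p+|t|^\gamma\|S(t)u_0\|_{2p,4}+|t|^{\gamma+\frac12}\|\nabla S(t)u_0\|_{\infty,2}\le C\|u_0\|_p,\qquad t\in\Sigma_1.\tag{8}$$

Suppose first that $u_0\in C^\infty_{c,\sigma}$, and put $v(t)=S(t)u_0$. Since $Mu_0=0$,
$$v(t)=u_0+\int_0^tS(s)\Delta u_0\,ds .$$
By (3), as $t\to0$ we have $v(t)\to u_0$ in $L^p$ and in $X_{2p,4}$, and $\nabla v(t)\to\nabla u_0$ in $L^2$ and in $X_{\infty,2}$.

The function $d=\operatorname{div}v$ solves the heat equation and lies in $H^2(\Pi)$ for $t>0$. It satisfies $\partial_nd=0$, because $\nabla d=\partial_tv+\operatorname{curl}^2v$ is tangential by (N3). So $\|d(t)\|_2$ is nonincreasing for $t>0$, and it tends to $0$ as $t\downarrow0$. Hence $d=0$ for $t>0$, and by holomorphy on all of $\Sigma$.

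By density and (8), every $u_0\in L^p_\sigma$ therefore satisfies

$$Su_0\in Z_1,\qquad\lim_{T\to0}\|Su_0\|_{Z_T}=0,\qquad\lim_{t\to0}\|S(t)u_0-u_0\|_p=0.\tag{9}$$

**Step 2: the bilinear term.** Let $u,v\in Y$ and $f=u\cdot\nabla v$. By Hölder's inequality, $\|f\|_{2p,4/3}\le\|u\|_{2p,4}\|\nabla v\|_{\infty,2}$. Apply (4) with $k=1$ and target $X_{\infty,2}$, and with $k=0$ and target $L^\infty$. Both give the exponent $\alpha$:

$$\|\nabla\Gamma(t)f\|_{\infty,2}+\sum_{j\le3}\|\nabla^jR(t)f\|_{\infty,2}+\|\Gamma(t)f\|_\infty\le C|t|^{-\alpha}\|u\|_{2p,4}\|\nabla v\|_{\infty,2}.\tag{10}$$

For $\psi\in C_c^\infty(\Pi)$, the field $S(t)\psi$ and its derivatives decay rapidly in $z$. Since $u$ is solenoidal and tangential,
$$\langle S(t)f,\psi\rangle=\langle f,S(t)\psi\rangle=-\langle v,u\cdot\nabla S(t)\psi\rangle .$$
By (3), $\|\nabla S(t)\psi\|_{p',2}\le C|t|^{-1/2}\|\psi\|_{p',2}$. Duality gives
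$$\|S(t)f\|_{p,2}\le C|t|^{-1/2}\|u\|_{2p,4}\|v\|_{2p,4}.$$
Now write $\Gamma(t)=\Gamma(t/2)S(t/2)$. Apply (4) from $X_{p,2}$ to $X_{2p,4}$, where $\beta=\alpha-\frac12$, and from $X_{p,2}$ to $L^p$, where $\beta=\frac12-2\gamma>0$. This gives

$$|t|^{\alpha}\|\Gamma(t)f\|_{2p,4}+|t|^{1-2\gamma}\|\Gamma(t)f\|_p\le C\|u\|_{2p,4}\|v\|_{2p,4}.\tag{11}$$

For $u,v\in Z_T$, insert (10) and (11) into the definition of $B$. With $\tau=|t|$,
$$\begin{aligned}
\|B(u,v)(t)\|_{2p,4}&\le C\|u\|_{Z_T}\|v\|_{Z_T}\int_0^\tau(\tau-s)^{-\alpha}s^{-2\gamma}\,ds,\\
\|\nabla B(u,v)(t)\|_{\infty,2}&\le C\|u\|_{Z_T}\|v\|_{Z_T}\int_0^\tau(\tau-s)^{-\alpha}s^{-2\gamma-\frac12}\,ds,\\
\|B(u,v)(t)\|_{p}&\le C\|u\|_{Z_T}\|v\|_{Z_T}\int_0^\tau(\tau-s)^{2\gamma-1}s^{-2\gamma}\,ds .
\end{aligned}$$
All three integrals converge, and $1-\alpha-\gamma=(p-3)/(4p)\ge0$. So, with $C_0$ independent of $T\le1$,

$$\|B(u,v)\|_{Z_T}+\sup_{t\in\Sigma_T}\|B(u,v)(t)\|_p\le C_0\|u\|_{Z_T}\|v\|_{Z_T}.\tag{12}$$

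**Step 3: contraction.** By (9), we can choose $T$ with $4C_0\|Su_0\|_{Z_T}<1$. The map $u\mapsto Su_0-B(u,u)$ is then a contraction of the closed ball of radius $2\|Su_0\|_{Z_T}$ in $Z_T$. Its fixed point $u$ is real for real $t$, because the Picard iterates are.

Since $C_0\|u\|_{Z_T}\le\frac12$, (7) and (12) give $\|u\|_{Z_{T'}}\le2\|Su_0\|_{Z_{T'}}$ for $T'\le T$. This tends to $0$ as $T'\to0$. By (9) and (12), $u$ is holomorphic with values in $L^p$, and $u(t)\to u_0$ in $L^p$ as $t\to0$.

## 5. Smoothness and the pressure

We say that a map is *holomorphic in $H^k_{\rm loc}$* if it is holomorphic from $\Sigma_T$ to $H^k(\Pi_\ell)$ for every $\ell$. Its time derivative then has the same property. Put
$$f=u\cdot\nabla u,\qquad U(t)=\int_0^tR(t-s)f(s)\,ds,\qquad m(t)=-\Delta U(t)=\int_0^tS(t-s)f(s)\,ds .$$
Then (7) reads

$$u=Su_0-\operatorname{curl}^2U=Su_0-m-\nabla\operatorname{div}U.\tag{13}$$

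By (10), $U$ is holomorphic in $H^3_{\rm loc}$ and satisfies (N), while $m$ is holomorphic in $H^1_{\rm loc}$ and tangential. By (3) and (10), $u$ is holomorphic with values in $L^\infty$. So $f$ is holomorphic with values in $X_{\infty,2}$, and in particular in $H^0_{\rm loc}$.

For every test field $\psi$ we have

$$Q(U,\psi)=\langle m,\psi\rangle,\qquad Q(m,\psi)=\langle f-Mf-\partial_tm,\psi\rangle.\tag{14}$$

The first identity is (N2). For the second, let $m_\varepsilon(t)=\int_0^tS(t-s+\varepsilon)f(s)\,ds$. This field is smooth in $x$, satisfies (N), and solves $\partial_tm_\varepsilon-\Delta m_\varepsilon=S(\varepsilon)f$. Therefore
$$Q(m_\varepsilon,\psi)=\langle f,S(\varepsilon)\psi\rangle-\langle\partial_tm_\varepsilon,\psi\rangle .$$
By (10) and dominated convergence, $m_\varepsilon(t)\to m(t)$ in $H^1_{\rm loc}$ as $\varepsilon\downarrow0$, with bounds locally uniform in $t$. Cauchy's formula gives convergence of the time derivatives. Using (6) with $a=1$, we obtain (14).

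Now suppose that $f$ and $m$ are holomorphic in $H^k_{\rm loc}$, which is true for $k=0$. Apply Lemma 1 to the equations (14) and to their difference quotients in $t$.

- The second equation shows that $m$ is holomorphic in $H^{k+2}_{\rm loc}$.
- The first then shows that $U$ is holomorphic in $H^{k+4}_{\rm loc}$.
- By (13), $u$ is holomorphic in $H^{k+2}_{\rm loc}$.
- Since $H^{k+2}(\Pi_\ell)$ is an algebra, $f=\operatorname{div}(u\otimes u)$ is holomorphic in $H^{k+1}_{\rm loc}$.

By induction, $u$, $f$, $m$ and $U$ are smooth on $\overline\Pi\times(0,T)$.

Lemma 1 also shows that $m=-\Delta U$ satisfies (N) and that $\partial_tm-\Delta m=f-Mf$. By (N3) and (13), $u$ satisfies (N). Write $Mf=\mu(z,t)e_3$ and define the smooth function
$$\pi=(\partial_t-\Delta)\operatorname{div}U-\int_0^z\mu(z',t)\,dz' .$$
Applying $\partial_t-\Delta$ to (13) gives $\partial_tu-\Delta u=-f-\nabla\pi$. Replacing $T$ by $T/2$ proves the existence part of the Theorem.

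## 6. Uniqueness

Let $(u,\pi)$ and $(\tilde u,\tilde\pi)$ be two solutions on $[0,T]$ in the class of the Theorem, with the same initial value. Put
$$w=u-\tilde u,\qquad F_{ij}=u_iw_j+w_i\tilde u_j,\qquad h=|u|+|\tilde u| .$$
Then $|F|\le h|w|$ and $F\in C([0,T];L^{p/2})$. Moreover $n_iF_{ij}=0$ on $\partial\Pi$, and
$$\partial_tw_j-\Delta w_j+\partial_iF_{ij}+\partial_j(\pi-\tilde\pi)=0 .$$

Let $K(\tau)$ be the transpose of $\nabla\Gamma(\tau)$. The number $\beta$ in Lemma 3 is unchanged under duality, so (4) gives

$$\|K(\tau)G\|_{b,q}\le C\tau^{-\frac12-\beta}\|G\|_{a,r},\qquad 1<a\le b<\infty,\quad 1<r\le2\le q<\infty.\tag{15}$$

**Step 1: the integral equation.** We claim that

$$w(t)=\int_0^tK(t-s)F(s)\,ds.\tag{16}$$

The integral converges in $X_{p,2}$, because $K(\tau):X_{p/2,3/2}\to X_{p,2}$ has norm at most $C\tau^{-\frac23-\frac1{2p}}$.

Fix $t\in(0,T]$, $\varepsilon>0$ and $\psi\in C_c^\infty(\Pi)$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put
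$$\Phi(s)=R(t-s+\varepsilon)\psi,\qquad\chi_\ell(z)=\chi(z/\ell),\qquad\varphi=\operatorname{curl}^2(\chi_\ell\Phi).$$
By (5) and (N1), both $\chi_\ell\Phi$ and
$$\Delta(\chi_\ell\Phi)=\chi_\ell\Delta\Phi+2\chi_\ell'\partial_z\Phi+\chi_\ell''\Phi$$
satisfy (N). By (N3), $\varphi$ is solenoidal and satisfies (N). It has compact support in $\overline\Pi$, so testing against it removes the pressure, whatever its growth. Using (N2) twice and $w(0)=0$, we get
$$\langle w(t),\varphi(t)\rangle=\int_0^t\Big(\langle w,\partial_s\varphi+\Delta\varphi\rangle+\langle F,\nabla\varphi\rangle\Big)ds .$$
By (4), each derivative of $\Phi$ is bounded in $L^1\cap L^\infty$, uniformly in $s\in[0,t]$. Also $\partial_s\Phi+\Delta\Phi=0$. Letting $\ell\to\infty$ gives
$$\langle w(t),\Gamma(\varepsilon)\psi\rangle=\int_0^t\langle K(t-s+\varepsilon)F(s),\psi\rangle\,ds .$$

By (5), $\Gamma(\varepsilon)\psi-S(\varepsilon)\psi$ is the gradient of a function in $W^{1,p'}(\Pi)$. Its pairing with the solenoidal tangential field $w(t)\in L^p$ vanishes, again by cutting off in $z$. So the left side equals $\langle w(t),S(\varepsilon)\psi\rangle$. As $\varepsilon\downarrow0$, this tends to $\langle w(t),\psi\rangle$, by (6) with $a=p'$ and because $Mw(t)=0$. Dominated convergence on the right proves (16).

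**Step 2: a weak-type norm.** For $\delta>0$ define
$$[v]_\delta=\inf_{v=v^1+v^2}\big(\delta^{-1}\|v^1\|_{p,2}+\delta\|v^2\|_{p,6}\big),\qquad[v]=\sup_{\delta>0}\,[v]_\delta .$$
Each $[\cdot]_\delta$ is an equivalent norm on $X_{p,2}$. Taking $v^1$ to be the part of $v$ where $|v(y,z)|>\delta^{-2}\|v(\cdot,z)\|_{L^3(D)}$ shows that $[v]\le2\|v\|_{p,3}$. Hence, for $0<T_1\le\min(1,T)$,
$$W=\sup_{0\le t\le T_1}[w(t)]<\infty .$$

For $\Lambda\ge1$, split $F=F^\sharp+F^\flat$ with $F^\sharp=F\mathbf 1_{\{h>\Lambda\}}$, and put
$$\eta(\Lambda)=\sup_{0\le s\le T}\|h(s)\mathbf 1_{\{h(s)>\Lambda\}}\|_3 .$$
The set $\{h(s):0\le s\le T\}$ is compact in $L^p$, and $h^3\le h^p$ where $h>1$. So $\eta(\Lambda)\to0$ as $\Lambda\to\infty$.

Every decomposition $w=w^1+w^2$ induces, by linearity of $F$ in $w$, a decomposition $F=F^1+F^2$ with $|F^i|\le h|w^i|$. We use this for both parts of $F$, at times $s\le t\le T_1$.

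*The part $F^\flat$.* We have $[F^\flat(s)]\le\Lambda W$. By (15) with $r=2$, for $\tau\le1$ the operator $K(\tau)$ has norm at most $C\tau^{-5/6}$ on both $X_{p,2}$ and $X_{p,6}$. Therefore
$$\Big[\int_0^tK(t-s)F^\flat(s)\,ds\Big]\le C\Lambda T_1^{1/6}W .$$

*The part $F^\sharp$.* Let $1/a=1/p+1/3$. By Hölder's inequality, the two pieces of $F^\sharp$ are bounded in $X_{a,6/5}$ by $\eta\|w^1\|_{p,2}$ and in $X_{a,2}$ by $\eta\|w^2\|_{p,6}$. For $q\in\{2,6\}$, (15) gives
$$\|K(\tau)F^\sharp(s)\|_{p,q}\le C\eta\,\tau^{-\frac43+\frac1q}\big(\tau^{-1/6}\|w^1\|_{p,2}+\tau^{1/6}\|w^2\|_{p,6}\big).$$
Taking the infimum over decompositions of $w(s)$, we obtain
$$\|K(\tau)F^\sharp(s)\|_{p,2}\le C\eta W\tau^{-5/6},\qquad\|K(\tau)F^\sharp(s)\|_{p,6}\le C\eta W\tau^{-7/6}.$$
Given $\delta>0$, split $\int_0^tK(t-s)F^\sharp(s)\,ds$ at $t-s=\delta^6$. The part with $t-s<\delta^6$ has $X_{p,2}$ norm at most $C\eta W\delta$. The remaining part has $X_{p,6}$ norm at most $C\eta W/\delta$. Therefore
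$$\Big[\int_0^tK(t-s)F^\sharp(s)\,ds\Big]\le C\eta W .$$

Combining the two parts with (16) gives
$$W\le C\big(\eta(\Lambda)+\Lambda T_1^{1/6}\big)W,$$
where $C$ depends only on $p$. Choose first $\Lambda$ and then $T_1$ so that the factor in front of $W$ is less than $1$. Then $w=0$ on $[0,T_1]$. The same $\Lambda$ and $T_1$ work from any later starting time, so finitely many repetitions give $w=0$ on $[0,T]$. This completes the proof of the Theorem. ∎

## References

1. K. Abe, *The Navier–Stokes equations with the Neumann boundary condition in an infinite cylinder*, arXiv:1806.04809.
2. T. Akiyama, H. Kasai, Y. Shibata, M. Tsutsumi, *On a resolvent estimate of a system of Laplace operators with perfect wall condition*, Funkcial. Ekvac. 47 (2004), 361–394.
3. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
4. R. Farwig, M.-H. Ri, *An $L^q(L^2)$-theory of the generalized Stokes resolvent system in infinite cylinders*, Studia Math. 178 (2007), 197–216.
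5. G. Furioli, P. G. Lemarié-Rieusset, E. Terraneo, *Unicité dans $L^3(\mathbb R^3)$ et d'autres espaces fonctionnels limites pour Navier–Stokes*, Rev. Mat. Iberoamericana 16 (2000), 605–667.
6. M. Geissert, H. Heck, C. Trunk, *$H^\infty$-calculus for a system of Laplace operators with mixed order boundary conditions*, Discrete Contin. Dyn. Syst. Ser. S 6 (2013), 1259–1275.
7. P. Hobus, J. Saal, *Stokes and Navier–Stokes equations subject to partial slip on uniform $C^{2,1}$-domains in $L_q$-spaces*, arXiv:2003.05801.
8. T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984), 471–480.
9. K. Masuda, *On the analyticity and the unique continuation theorem for solutions of the Navier–Stokes equation*, Proc. Japan Acad. 43 (1967), 827–832.
10. Y. Meyer, *Wavelets, paraproducts, and Navier–Stokes equations*, in Current Developments in Mathematics 1996, International Press, 105–212.
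11. M. Mitrea, S. Monniaux, *The nonlinear Hodge–Navier–Stokes equations in Lipschitz domains*, Differential Integral Equations 22 (2009), 339–356.
12. T. Miyakawa, *The $L^p$ approach to the Navier–Stokes equations with the Neumann boundary condition*, Hiroshima Math. J. 10 (1980), 517–537.
13. H. Sohr, G. Thäter, *Imaginary powers of second order differential operators and $L^q$-Helmholtz decomposition in the infinite cylinder*, Math. Ann. 311 (1998), 577–602.
14. M. E. Taylor, *Partial Differential Equations I: Basic Theory*, 2nd ed., Springer, 2011.
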